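\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\GF}{{\rm GF}}
\newcommand{\Cay}{{\rm Cay}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\gs}{\mathfrak{g}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{New groups and new parameters for genuinely nonabelian partial difference sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Polhill, Davis, Smith, and Swartz proved that the parameters of Godsil's strongly regular graphs on $q^3$ vertices belong to partial difference sets (PDSs) in a Sylow subgroup of ${\rm PSU}(3,q)$, and to no abelian PDS. We extend their theorem in two directions. First, a construction by commutators produces these PDSs in every ultraspecial group with suitable automorphisms. For infinite families of parameters the number of such groups is superpolynomial in $q$, and a twist gives groups of unbounded nilpotency class. Second, we leave Godsil's family and construct a genuinely nonabelian $(2187,1066,505,533)$ PDS. The same method yields strongly regular graphs on $3q^4$ vertices for every odd prime power $q$. Their parameters, beginning with $(243,112,46,56)$, appear to be new.
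\end{abstract}

\section{Motivation and Overview}

\noindent ``\dots\ most character theoretic results that apply in the abelian case do not hold in the nonabelian case \dots'' (\cite{NS})

\bigskip
A set of parameters is \emph{genuinely nonabelian} if some group contains a partial difference set (PDS) with those parameters but no abelian group does. Polhill, Davis, Smith, and Swartz \cite{PDSS} proved that
\begin{equation}\label{godsil}
\bigl(q^3,\ (q-1)(mq+m-q),\ (q+1)(m^2-3m+3)-3,\ (m-1)(mq+m-q)\bigr)
\end{equation}
is genuinely nonabelian whenever $q$ is a prime power, $m$ divides $q+1$, and $1<m<q+1$. We call such a pair $(q,m)$ \emph{admissible}. (Their $r$ is our $(q+1)/m$. We omit $m=q+1$, which gives a complete graph.) They showed that a Sylow subgroup of ${\rm PSU}(3,q)$ acts regularly on a strongly regular graph (SRG) of Godsil \cite{Godsil}. This gives one group for each $q$, and a computer search gave a second for $(q,m)=(8,3)$.

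More is known when $m=2$, where \eqref{godsil} comes from a generalized quadrangle. In particular, Feng and Li \cite{FL} found regular groups of unbounded nilpotency class. Muzychuk and Ryabov \cite{MR} derived PDSs with $m=2$ from reversible relative difference sets, and they constructed linked systems of relative difference sets in Heisenberg groups over fields of odd order. Nelson and Swartz \cite{NS} obtained further genuinely nonabelian families from Steiner $2$-designs, in groups whose orders are not prime powers. As far as we know, every genuinely nonabelian parameter set of prime power order found so far is \eqref{godsil} or its complement.

Our first result contains the existence theorem of \cite{PDSS}. The terminology is explained in Section \ref{sec:groups}.

\begin{thm}\label{thm:A}
Let $(q,m)$ be admissible, with $q$ a power of the prime $p$. Every ultraspecial group of order $q^3$ with a free group of automorphisms of order $m$ contains a PDS with the genuinely nonabelian parameters \eqref{godsil}, and such a group always exists. Moreover:
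\begin{enumerate}
\item[(i)] If $m$ divides $2^e+1$ and $q=2^{ed}$, where $d>1$ is odd and not a power of $3$, then at least $q^{\Omega(d)-2}/((q+1)e^2d^4)$ nonisomorphic groups contain such a PDS. Here $\Omega(d)$ counts the prime factors of $d$ with multiplicity.
\item[(ii)] If $m=2$ and $q=p^d$, then at least $p^{(d^3-11d^2)/2}$ nonisomorphic groups contain such a PDS.
\item[(iii)] If $p$ is odd and $q$ is a $p$-th power, then for every admissible $m$ some group of nilpotency class at least $p$ contains such a PDS.
\end{enumerate}
\end{thm}

To find new parameters, we regard the smallest instance of \eqref{godsil}, namely $(27,10,1,5)$, as the case $n=3$ of
\begin{equation}\label{new}
\left(3n^2,\ \frac{(n-1)(3n+1)}{2},\ \frac{3n^2-6n-5}{4},\ \frac{(n-1)(3n+1)}{4}\right),\qquad n>1\text{ odd}.
\end{equation}

\begin{thm}\label{thm:B}
A semidirect product $C_3^6\rtimes C_3$ contains a PDS with parameters $(2187,1066,505,533)$, the case $n=27$ of \eqref{new}. These parameters are genuinely nonabelian.
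\end{thm}

Since $2187=3^7$ is not a cube, Godsil's family does not exhaust the genuinely nonabelian parameters of prime power order.

\begin{thm}\label{thm:C}
A SRG with parameters \eqref{new} exists whenever $n=q^2$ for an odd prime power $q$. In particular, there is a $(243,112,46,56)$ SRG.
\end{thm}

We know of no earlier SRG, Cayley or not, with parameters \eqref{new} and $n>3$. We do not prove that the graphs of Theorem \ref{thm:C} are Cayley graphs, so the only new \emph{PDS} parameters established here are those of Theorem \ref{thm:B}.

Section \ref{sec:srg} collects the background and rules out abelian groups. Section \ref{sec:groups} proves Theorem \ref{thm:A}, Section \ref{sec:params} proves Theorems \ref{thm:B} and \ref{thm:C}, and Section \ref{sec:future} poses some questions. No proof uses a computer.

\section{SRGs, Cayley Graphs, and PDSs}\label{sec:srg}

A $(v,k,\lambda,\mu)$ SRG is a $k$-regular graph on $v$ vertices in which two distinct vertices have $\lambda$ common neighbors if they are adjacent and $\mu$ otherwise. Let $S$ be an inverse-closed subset of a group $G$ with $1\notin S$. The graph $\Cay(G,S)$ joins $x$ to $y$ when $xy^{-1}\in S$, and $S$ is a PDS when this graph is strongly regular. Thus $G$ contains a PDS with given parameters exactly when it acts regularly on the vertices of a SRG with those parameters. We identify a subset of $G$ with its sum in $\C[G]$.

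\begin{lemma}\label{lem:spec}
Suppose that a $k$-regular graph is neither complete nor edgeless, and that the eigenvalues of its adjacency matrix $A$ on $\vec 1^{\,\perp}$ lie in $\{\theta_1,\theta_2\}$. Then it is a SRG with $\mu=k+\theta_1\theta_2$ and $\lambda=\mu+\theta_1+\theta_2$.
\end{lemma}

\begin{proof}
The matrix $(A-\theta_1I)(A-\theta_2I)$ is a multiple of the all-ones matrix. Compare entries.
\end{proof}

The parameters \eqref{godsil} correspond to $\theta_1=q-m$ and $\theta_2=q-m-qm$. The parameters \eqref{new} correspond to $\theta_1=(n-1)/2$ and $\theta_2=-(3n+1)/2$.

\begin{thm}[Ma; see \cite{Ma} and {\cite[Section 4]{PDSS}}]
If an abelian group contains a $(v,k,\lambda,\mu)$ PDS with $0<\mu<k<v-1$ and integral eigenvalues $\theta_1>\theta_2$, then $\theta_1-\theta_2$ divides $v$.
\end{thm}

\begin{cor}\label{cor:abelian}
No abelian group contains a PDS with parameters \eqref{new}, or with parameters \eqref{godsil} for an admissible pair $(q,m)$.
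\end{cor}

\begin{proof}
The even number $2n$ does not divide $3n^2$, and $qm$ does not divide $q^3$.
\end{proof}

\section{Godsil's Parameters in Many Groups}\label{sec:groups}

\begin{defn}
Let $q$ be a prime power. A group $G$ of order $q^3$ is \emph{ultraspecial} if its center $Z$ has order $q$ and the conjugacy class of each $x\notin Z$ is $xZ$. (See \cite{Lewis} for a survey of these groups.) We call a group $K$ of automorphisms of $G$ \emph{free} if it fixes $Z$ pointwise and no nonidentity element of $K$ fixes a nonidentity element of $G/Z$.
\end{defn}

\subsection{A construction by commutators}

\begin{thm}\label{thm:comm}
Let $(q,m)$ be admissible, let $G$ be ultraspecial of order $q^3$ with center $Z$, and let $K$ be a free group of automorphisms of order $m$. Then
\[S=\bigl(Z\cup\{x^{-1}g(x):x\in G,\ g\in K\}\bigr)\setminus\{1\}\]
is a PDS with parameters \eqref{godsil}.
\end{thm}

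\begin{proof}
For $1\ne g\in K$, put $X_g=\{x^{-1}g(x):x\in G\}$. The element $x^{-1}g(x)$ depends only on $xZ$, and the induced map on $G/Z$ is injective because $K$ is free. Hence $X_g$ is a transversal of $Z$ containing $1$, and
\[X_g=\frac1q\sum_{x\in G}x^{-1}g(x)\]
in $\C[G]$. Substituting $y=g(x)$ shows that the set of inverses of $X_g$ is $X_{g^{-1}}$. So $S$ is inverse-closed.

The group $G$ has $q^2+q-1$ conjugacy classes, and the abelian group $G/Z$ supplies $q^2$ linear characters. Each of the $q-1$ nontrivial characters of $Z$ therefore lies under exactly one irreducible representation $\pi$ of $G$. Frobenius reciprocity gives $(\deg\pi)^2=|G:Z|$, so $\deg\pi=q$.

Fix such a $\pi$. Since $K$ fixes $Z$, for each $g\in K$ there is a matrix $\rho(g)$, unique up to a scalar, with
\[\rho(g)\pi(x)\rho(g)^{-1}=\pi(g(x))\qquad(x\in G).\]
The class in $H^2(K,\C^*)$ of this projective representation is annihilated by $m=|K|$ and, on taking determinants, by $q$. As $\gcd(q,m)=1$, we may choose $\rho$ to be a representation of $K$.

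The matrices $\pi(x)$, for $x$ in a transversal of $Z$, form a basis of the $q\times q$ matrices. For $g\neq1$, conjugation by $\rho(g)$ permutes the lines they span and fixes only the line of scalars. This conjugation has trace $1$, and so $|\tr\rho(g)|^2=1$. Now consider the virtual character
\[\xi=\frac{q+1}{m}\,{\rm reg}_K-\tr\rho,\]
where ${\rm reg}_K$ is the regular character. We have $\xi(1)=1$ and $|\xi(g)|=1$ for all $g$. Thus $\xi$ has norm $1$ and is a linear character. After replacing $\rho$ by $\overline{\xi}\rho$, we have $\tr\rho(g)=-1$ for all $g\ne1$.

By Schur's Lemma, $\sum_{x\in G}\pi(x)^{-1}M\pi(x)=q^2\tr(M)I$ for every matrix $M$. Taking $M=\rho(g)$ gives
\begin{equation}\label{Xg}
\pi(X_g)=-q\,\rho(g)^{-1}.
\end{equation}
Also, each nontrivial character of $G/Z$ vanishes on the transversal $X_g$.

Let $g,h$ be distinct nonidentity elements of $K$. Then $|X_g\cap X_h|$ is the coefficient of $1$ in $X_gX_{h^{-1}}$. By Fourier inversion, \eqref{Xg}, and $\tr\rho(g^{-1}h)=-1$, this coefficient is
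\[\frac1{q^3}\bigl(q^4-(q-1)\cdot q\cdot q^2\bigr)=1.\]
So $Z$ and the sets $X_g$ meet pairwise in the identity alone. Consequently
\[S=Z+\sum_{g\ne1}X_g-m\cdot1,\qquad |S|=(q-1)(mq+m-q).\]
Every nontrivial character of $G/Z$ takes the value $q-m$ on $S$. For the remaining representations, \eqref{Xg} gives
\[\pi(S)=(q-m)I-qm\left(\frac1m\sum_{g\in K}\rho(g)\right).\]
The matrix in parentheses is idempotent, so the eigenvalues of $\pi(S)$ lie in $\{q-m,\,q-m-qm\}$. Lemma \ref{lem:spec} completes the proof.
\end{proof}

\begin{rem}
The extension $\rho$ and its trace are classical in the theory of Weil representations and fully ramified characters; see \cite{Isaacs}. By \eqref{Xg}, the sets $X_g$ are linked relative difference sets of the kind constructed in \cite{MR} for Heisenberg groups over fields of odd order. For $m=2$, the passage from the single set $X_g$ to a PDS is also in \cite{MR}.
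\end{rem}

\subsection{Groups from semifields}

If $V,F$ are abelian groups and $f:V\times V\to F$ is biadditive, let $G_f$ be the group on $V\times F$ with multiplication
\[(v,z)(v',z')=(v+v',\,z+z'+f(v,v')).\]
Its commutator map is $f(v,v')-f(v',v)$. If $|V|=q^2$, $|F|=q$, and this map is onto $F$ for each fixed $v\ne0$, then $G_f$ is ultraspecial with center $F$.

A \emph{presemifield} is a finite abelian group $F$ with a biadditive product $\circ$ that has no zero divisors. Two products $\circ,*$ are \emph{isotopic} if $L_3(x\circ y)=L_1(x)*L_2(y)$ for some additive bijections $L_i$.

\begin{lemma}\label{lem:semi}
Let $(q,m)$ be admissible and let $s$ be a prime power with $m\mid s+1$. Let $(F,\circ)$ be a commutative presemifield of order $q$ such that $F$ is a vector space over $\GF(s)$ and
\begin{equation}\label{balanced}
(cx)\circ y=x\circ(cy)\qquad(c\in\GF(s)).
\end{equation}
Then there is an ultraspecial group $G_f$ with $V=F^2$ and commutator map
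\[((x,y),(x',y'))\mapsto x\circ y'-x'\circ y\]
that has a free group of automorphisms of order $m$. Each isomorphism type of group arises from at most $q(q+1)$ isotopy classes.
\end{lemma}

\begin{proof}
Choose $\omega\in\GF(s^2)\setminus\GF(s)$ and put $b(a,a')=\Tr_{s^2/s}(\omega a a'^s)$. On $V=\GF(s^2)\otimes_{\GF(s)}F$, define
\[f(a\otimes x,\,a'\otimes y)=(b(a,a')x)\circ y.\]
This extends to a biadditive map by \eqref{balanced}. The form
\[b(a,a')-b(a',a)=(\omega-\omega^s)(aa'^s-a^sa')\]
is alternating and nondegenerate over $\GF(s)$. A symplectic basis identifies $V$ with $F^2$, and commutativity together with \eqref{balanced} gives the stated commutator map. It is onto for each fixed $(x,y)\neq0$, so $G_f$ is ultraspecial. If $\zeta\in\GF(s^2)$ and $\zeta^m=1$, then $\zeta^{s+1}=1$, so $(v,z)\mapsto(\zeta v,z)$ is an automorphism. These $m$ automorphisms form a free group of automorphisms.

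An abelian subgroup of order $q^2$ containing $Z$ is the centralizer of each of its noncentral elements. Two such subgroups therefore meet only in $Z$, and there are at most $q+1$ of them. Each ordered pair $(A,B)$ of distinct ones determines a commutator map $A/Z\times B/Z\to Z$, and the pair $\{y=0\}$, $\{x=0\}$ gives $\circ$. This proves the last assertion.
\end{proof}

\begin{example}\label{ex:field}
Take $s=q$ and let $F$ be the field $\GF(q)$. Then $V=\GF(q^2)$ and $f(v,v')=\Tr_{q^2/q}(\omega vv'^q)$. This works for every admissible pair and recovers the existence theorem of \cite{PDSS}.
\end{example}

We need the following theorem of Kantor \cite[Theorem 1.1]{Kantor}, with the bound as recorded in \cite{GK}. Let $s=2^e$ and $q=s^d$, where $d>1$ is odd and not a power of $3$. Then $\GF(q)$ carries at least $q^{\Omega(d)-1}/(e^2d^4)$ pairwise nonisotopic commutative presemifields. They have the form
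\begin{equation}\label{kantor}
x\circ y=xy+\Bigl(x\sum_iT_i(\zeta_iy)+y\sum_iT_i(\zeta_ix)\Bigr)^2,
\end{equation}
where $\zeta_i\in\GF(q)^*$ and the $T_i$ are the traces onto a chain of subfields containing $\GF(s)$.

The groups used for part (ii) below are of a known type, going back to Verardi; see \cite{Lewis}. The twist in part (iii) follows the method of \cite{FL} and \cite{transfer}.

\begin{proof}[Proof of Theorem \ref{thm:A}]
The first assertion follows from Theorem \ref{thm:comm}, Corollary \ref{cor:abelian}, and Example \ref{ex:field}.

(i) The maps $T_i$ are $\GF(s)$-linear, so \eqref{kantor} satisfies \eqref{balanced}. Apply Lemma \ref{lem:semi} and divide Kantor's bound by $q(q+1)$.

(ii) Here $p$ is odd. Let $F=\GF(q)$ and $V=F^2$. For each of the $p^{d^2(d-1)/2}$ alternating biadditive maps $\beta:F\times F\to F$, put
\[f((x,y),(x',y'))=xy'-x'y+\beta(x,x').\]
The commutator map is $2f$. It is onto for fixed $(x,y)\ne0$: vary $y'$ if $x\ne0$, and vary $x'$ otherwise. The map $(v,z)\mapsto(-v,z)$ generates a free group of automorphisms of order $2$, so Theorem \ref{thm:comm} applies. An isomorphism $G_f\to G_{f'}$ induces an element of ${\rm GL}(2d,p)\times{\rm GL}(d,p)$ carrying $f$ to $f'$. Each isomorphism type thus occurs at most $p^{5d^2}$ times.

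(iii) Write $q=q_0^p$ and use the group $G$ of Example \ref{ex:field}, with $\omega\in\GF(q_0^2)\setminus\GF(q_0)$. (As $p$ is odd, $\omega\notin\GF(q)$.) Raising both coordinates to the power $q_0^2$ is an automorphism $\sigma$ of $G$ of order $p$. It normalizes $K$ and hence preserves $S$. The map $\tau(v,z)=\Tr_{q^2/p}(v)$ is a $\sigma$-invariant homomorphism onto $\ZZ_p$. Therefore the graph automorphisms
\[\phi_y:x\mapsto\sigma^{\tau(y)}(x)\,y\qquad(y\in G)\]
are closed under composition. Since $\phi_y(1)=y$, they form a regular group.

If $\tau(y)=1$ and $z\in Z$, then $\phi_y\phi_z\phi_y^{-1}=\phi_{\sigma(z)}$. Taking the commutator with $\phi_y$ repeatedly, $p-1$ times, acts on $Z=\GF(q)$ as
\[(\sigma-1)^{p-1}=1+\sigma+\dots+\sigma^{p-1}=\Tr_{q/q_0}\ne0.\]
So this regular group has class at least $p$.
\end{proof}

\section{Beyond Godsil's Parameters}\label{sec:params}

Our graphs consist of three copies of a conference graph, joined by sets whose nontrivial character sums have modulus $0$ or $n$. Sets with this property are the building blocks of Hadamard difference sets \cite{Xia,WX,Chen}, and Polhill \cite{Polhill} and Momihara \cite{Momihara} used them to construct abelian PDSs. We twist the joins by an automorphism, in the spirit of the constructions of Wallis and Fon-Der-Flaass \cite{FDF}.

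\subsection{Joining three conference graphs}

\begin{lemma}\label{lem:three}
Let $W$ be an abelian group of odd order $n^2>1$ and let $h$ be an automorphism of $W$. Let $P=-P\subseteq W\setminus\{0\}$ have size $(n^2-1)/2$, let $D\subseteq W$ have size $n(n-1)/2$, and put $D'=-h^{-1}(D)$. Suppose that every nontrivial character $\chi$ of $W$ satisfies one of
\begin{enumerate}
\item[(a)] $\chi(P)=(n-1)/2$ and $\chi(D)=\chi(D')=0$;
\item[(b)] $\chi(P)=-(n+1)/2$ and $\{|\chi(D)|,|\chi(D')|\}=\{0,n\}$.
\end{enumerate}
Define a graph on $W\times\ZZ_3$ by
\[(x,i)\sim(y,i)\iff x-y\in P,\qquad (x,i)\sim(y,i+1)\iff x-h(y)\in D.\]
This is a SRG with parameters \eqref{new}. If $h^3=1$, then $W\rtimes_hC_3$ acts regularly on it.
\end{lemma}

\begin{proof}
For $X\subseteq W$, let $M_X$ be the $(0,1)$-matrix of the relation $x-y\in X$. Let $H$ be the matrix of the relation $x=h(y)$, and put
\[N=M_DH=HM_{D'}^T.\]
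With $\Pi$ the cyclic permutation matrix of order $3$, the adjacency matrix is
\[A=M_P\otimes I+N\otimes\Pi+N^T\otimes\Pi^T.\]
On $\vec1\otimes\C^3$ its eigenvalues are the degree $|P|+2|D|=(n-1)(3n+1)/2$ and, twice, $|P|-|D|=(n-1)/2$.

Now restrict $M_X$, $H$, and $N$ to $U=\vec1^{\,\perp}\subset\C^W$. The nontrivial characters form an orthogonal basis of $U$ that diagonalizes every $M_X$. Let $E$ be the orthogonal projection onto the span of the characters of type (a). Then $M_P+\frac{n+1}2I=nE$ and $EM_D=EM_{D'}=0$. Hence $EN=EN^T=0$, and taking adjoints gives $NE=N^TE=0$. The hypotheses also give
\[N^2=HM_{D'}^TM_DH=0,\qquad NN^T+N^TN=M_DM_D^T+M_{D'}M_{D'}^T=n^2(I-E).\]
On $U\otimes\C^3$ we therefore have
\[\Bigl(A+\frac{n+1}2I\Bigr)^2=(n^2E+NN^T+N^TN)\otimes I=n^2I.\]
The eigenvalues there lie in $\{(n-1)/2,\,-(3n+1)/2\}$, and Lemma \ref{lem:spec} applies.

The map $c:(x,i)\mapsto(x,i+1)$ is an automorphism. If $h^3=1$, then so is $T_w:(x,i)\mapsto(x+h^{-i}(w),i)$ for each $w\in W$. Since $cT_wc^{-1}=T_{h(w)}$, these maps generate a transitive group $W\rtimes_hC_3$ of order $3n^2$.
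\end{proof}

\subsection{Building blocks from the Paley conference matrix}

From now on $n$ is an odd prime power and $W=\GF(n)^2$. A \emph{line} is a one-dimensional subspace. Let $\eta$ be the quadratic character of $\GF(n)$, with $\eta(0)=0$, and let $\psi$ be a nontrivial additive character. The Gauss sum $\gs=\sum_c\eta(c)\psi(c)$ satisfies $\gs^2=\eta(-1)n$.

Write $[u,w]=u_1w_2-u_2w_1$. The characters of $W$ are $\chi_u(w)=\psi([u,w])$. For a line $L$, the sum $\chi_u(L)$ is $n$ if $u\in L$ and $0$ otherwise. So if $P$ consists of the nonzero vectors on $(n+1)/2$ lines, then $|P|=(n^2-1)/2$ and, for $u\ne0$,
\begin{equation}\label{paley}
\chi_u(P)=\begin{cases}(n-1)/2&\text{if }u\in P,\\ -(n+1)/2&\text{if }u\notin P.\end{cases}
\end{equation}

Let $\mathcal T$ be the space of real functions $t$ on $W$ with $t(cw)=\eta(c)t(w)$ for all $c\in\GF(n)$. Define $C:\mathcal T\to\mathcal T$ by
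\[(Ct)(u)=\sum_{\langle w\rangle}\eta([u,w])\,t(w),\]
summing over one spanning vector of each line. In the coordinates given by these $n+1$ vectors, $C$ is Paley's conference matrix \cite{Paley}, so
\begin{equation}\label{conf}
C^TC=nI,\qquad C^2=\eta(-1)nI.
\end{equation}

\begin{lemma}\label{lem:block}
Let $R$ be a set of lines with $|R|$ odd. Suppose that $t\in\mathcal T$ vanishes on the lines in $R$ and equals $\pm1$ at all other vectors, and that $Ct$ vanishes on the lines outside $R$. Then there are a set $D\subseteq W$ of size $n(n-1)/2$ and signs $\varepsilon_L$ $(L\in R)$ such that, for $u\ne0$,
\[\chi_u(D)=\begin{cases}\frac12\bigl(\gs\cdot(Ct)(u)+n\varepsilon_{\langle u\rangle}\bigr)&\text{if }\langle u\rangle\in R,\\ 0&\text{otherwise.}\end{cases}\]
\end{lemma}

\begin{proof}
Choose the signs to have sum $-1$, and put $a=t+\sum_{L\in R}\varepsilon_L1_L$, where $1_L$ is the indicator function of $L$. Then $a$ equals $\pm1$ everywhere, including at $0$. Let $D=a^{-1}(1)$. Since $t$ sums to $0$, the function $a$ sums to $-n$, which gives the size of $D$. Summing line by line gives $\sum_wt(w)\chi_u(w)=\gs\cdot(Ct)(u)$. The formula now follows from $1_D=(a+1)/2$.
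\end{proof}

\subsection{The two constructions}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $n=27$ and $\GF(27)=\GF(3)(\alpha)$, where $\alpha^3=\alpha+1$ and hence $\alpha^{13}=1$. Abbreviate $a+b\alpha+c\alpha^2$ to $abc$. Take the following seven elements $k_i$ and signs $e_i$.
\[
\begin{array}{c|ccccccc}
k_i&1&\alpha&\alpha^3&\alpha^9&-\alpha&\alpha^6&-\alpha^2\\ \hline
e_i&+1&+1&+1&+1&+1&-1&-1\\
k_i&100&010&110&210&020&121&002\\
k_i^4&100&011&201&021&011&112&202\\
k_i^{13}&1&1&1&1&-1&1&-1
\end{array}
\]
The table shows that $\sum_ie_ik_i^j=0$ in $\GF(27)$ for $j=0,1,4,13$. Cubing repeatedly gives the same for $j=3,9,12,10$. These eight exponents are all that occur when
\[(u_1k-u_2)^{13}=(u_1k-u_2)(u_1^3k^3-u_2^3)(u_1^9k^9-u_2^9)\]
is expanded in $k$. Hence
\begin{equation}\label{mod3}
\sum_ie_i(u_1k_i-u_2)^{13}=0\qquad\text{for all }u\in W.
\end{equation}

Let $R$ consist of the seven lines $\langle(1,k_i)\rangle$. Let $t_0\in\mathcal T$ satisfy $t_0(1,k_i)=e_i$ and vanish on the other $21$ lines. Since $\eta(x)$ reduces to $x^{13}$ modulo $3$, equation \eqref{mod3} says that $t=\frac13Ct_0$ is integer-valued.

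At a nonzero vector on a line outside $R$, the value of $Ct_0$ is a sum of seven signs, so $t$ is nonzero there. On the other hand, \eqref{conf} shows that the squares of the $28$ coordinates of $t$ sum to $27\cdot7/9=21$. Thus $t$ is $\pm1$ on the $21$ lines outside $R$ and vanishes on $R$. Moreover, $Ct=-9t_0$ by \eqref{conf}.

Lemma \ref{lem:block} now provides a set $D$. Since $\gs^2=-27$, for $\langle u\rangle\in R$ we have
\[|\chi_u(D)|^2=\tfrac14(27\cdot81+27^2)=27^2,\]
and $\chi_u(D)=0$ for all other $u\ne0$.

Let $h(x,y)=(x,\,y+\alpha^2x)$. This map has order $3$, preserves $[\cdot,\cdot]$, and sends $(1,k)$ to $(1,k+\alpha^2)$. The first two digits of the $k_i$ form seven distinct pairs, so $R\cap h^{-1}(R)=\varnothing$. For $D'=-h^{-1}(D)$ we have $\chi_u(D')=\overline{\chi_{h(u)}(D)}$. For $u\neq0$, this has modulus $27$ if $\langle u\rangle\in h^{-1}(R)$ and is $0$ otherwise.

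Let $P$ consist of the nonzero vectors on the $14$ lines outside $R\cup h^{-1}(R)$. By \eqref{paley}, the hypotheses of Lemma \ref{lem:three} hold. As $h^3=1$, we obtain a PDS in $W\rtimes_hC_3$. Its parameters are genuinely nonabelian by Corollary \ref{cor:abelian}.
\end{proof}

When $n=q^2$, building blocks in $\GF(q)^4$ are due to Xia \cite{Xia}, Wilson and Xiang \cite{WX}, and Chen \cite{Chen}. We derive sets of their type directly, since we need to know exactly where the character sums vanish.

\begin{proof}[Proof of Theorem \ref{thm:C}]
Here $\eta$ is trivial on $\GF(q)^*$ and $\gs=\pm q$. We have
\begin{equation}\label{linesum}
\sum_{c\in\GF(q)}\eta(x+c)=\begin{cases}q-1&\text{if }x\in\GF(q),\\-1&\text{otherwise.}\end{cases}
\end{equation}
Indeed, in the second case $1$ and the elements $x+c$ represent the cosets of $\GF(q)^*$ in $\GF(n)^*$, and $\eta$ sums to zero over these cosets.

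Fix a nonsquare $\gamma\in\GF(n)$ and write each $k\in\GF(n)$ as $k_1+k_2\gamma$ with $k_1,k_2\in\GF(q)$. Choose $X,Y\subseteq\GF(q)$ with $|X|=(q+1)/2$ and $|Y|=(q-1)/2$. Define $t\in\mathcal T$ by
\[t(1,k)=1_Y(k_2)-1_X(k_1),\qquad t(0,1)=0.\]
The set $R$ of lines on which $t$ vanishes has size $1+2|X||Y|=(n+1)/2$, which is odd.

Apply \eqref{linesum} to the cosets of $\GF(q)$ and of $\gamma\GF(q)$. The latter sums acquire a factor $\eta(\gamma)=-1$, so
\[(Ct)(1,k)=\bigl(q1_Y(k_2)-|Y|\bigr)+\bigl(q1_X(k_1)-|X|\bigr)=q\bigl(1_Y(k_2)+1_X(k_1)-1\bigr).\]
Also $(Ct)(0,1)=q(|Y|-|X|)=-q$. Thus $Ct$ equals $\pm q$ at the nonzero vectors on the lines in $R$ and vanishes elsewhere.

Take $D$ from Lemma \ref{lem:block} and let $h(w)=-\gamma^{-1}w$, so that $D'=\gamma D$ and $\chi_u(D')=\chi_{\gamma u}(D)$. Let $u\ne0$. If $\langle u\rangle\notin R$, both character sums vanish. If $\langle u\rangle\in R$, then $(Ct)(\gamma u)=-(Ct)(u)$ gives
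\[\{\chi_u(D),\chi_u(D')\}=\left\{\tfrac n2(\varepsilon_{\langle u\rangle}+1),\ \tfrac n2(\varepsilon_{\langle u\rangle}-1)\right\},\]
so one sum is $0$ and the other is $\pm n$. Let $P$ consist of the nonzero vectors on the lines outside $R$. By \eqref{paley}, Lemma \ref{lem:three} applies.
\end{proof}

\begin{example}
The values $q=3$ and $q=5$ give SRGs with parameters $(243,112,46,56)$ and $(1875,912,430,456)$.
\end{example}

\begin{rem}
The parameters \eqref{new} satisfy $k=2\mu$. By the standard correspondence \cite{BVM}, adjoining an isolated vertex gives a regular two-graph on $3n^2+1$ points with eigenvalues $3n$ and $-n$. Equivalently, there is a real equiangular tight frame of $4d$ vectors in dimension $d=(3n^2+1)/4$. Our theorems provide these for $n=27$ and $n=q^2$, starting with $244$ vectors in $\mathbb R^{61}$.
\end{rem}

\section{Future Directions}\label{sec:future}

The automorphism $h$ in the proof of Theorem \ref{thm:C} has even order, so Lemma \ref{lem:three} supplies no regular group there. The known PDSs with parameters \eqref{new} have $n=3$ and $n=27$.

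\begin{question}
Is there a PDS with parameters \eqref{new} for infinitely many $n$? Is there one for $n=9$ or $n=243$?
\end{question}

Theorem \ref{thm:A} gives superpolynomially many groups in characteristic $2$ and for $m=2$.

\begin{question}
For a fixed $m>2$, is the number of groups containing a PDS with parameters \eqref{godsil} superpolynomial along some sequence of odd $q$?
\end{question}

\end{document}
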